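# The Stirling formula for $[\overline M_{0,n}]$, one point at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aluffi, Marcolli and Nascimento expressed the Grothendieck class of $\overline M_{0,n}$ in terms of Stirling numbers. We prove their formula by one short induction, starting from the stratification by dual trees. After a second variable is inserted, adding a marked point and applying the Stirling recurrence become the same linear operation. The proof does not use Keel's recursion, the Getzler–Manin equations, or any inversion of power series.

## 1. Introduction

Let $\overline M_{0,n}$ be the moduli space of stable $n$-pointed curves of genus $0$, and let $\mathbb L=[\mathbb A^1]$ in the Grothendieck ring of varieties. Write $x^{\underline N}=x(x-1)\cdots(x-N+1)$. The Stirling numbers are defined by
$$x^{\underline N}=\sum_i s(N,i)\,x^i,\qquad x^N=\sum_i S(N,i)\,x^{\underline i},$$
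and are zero unless $0\le i\le N$. Throughout, $m=n-1$.

**Theorem 1** ([AMN, Theorem 1.1]). *For every $m\ge 2$,*
$$[\overline M_{0,m+1}]=(1-\mathbb L)^m\sum_{k\ge0}\sum_{j\ge0}s(m+k,m+k-j)\,S(m+k-j,k+1)\,\mathbb L^{k+j}.$$

The right side is read as a power series in an indeterminate $q$. The theorem says that this series is a polynomial whose value at $q=\mathbb L$ is the class.

### Earlier proofs

Getzler [Ge] and Manin [Ma] characterized the exponential generating function of these polynomials by a nonlinear differential equation, or equivalently by a functional equation. These equations are equivalent to Keel's quadratic recursion [Ke]. I know of three proofs of Theorem 1.

* Aluffi, Marcolli and Nascimento [AMN] verify that an explicit series satisfies the differential equation and its initial condition. This takes two binomial identities, both proved by Lagrange inversion.
* Eur, Ferroni, Matherne, Pagaria and Vecchi [EFMPV] deduce the formula from their results on Hilbert series of Chow rings of polymatroids, together with a further identity for Stirling numbers.
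* Cotti [Co] gives the simplest previous proof. It starts from the Getzler–Manin theorem and extracts the formula using exponential generating functions, the binomial series and standard Stirling identities.

### What is new

Read from the geometry onward, the last of these proofs has two stages. First the sum over strata is converted into a nonlinear equation, which is the Getzler–Manin theorem. Then the coefficients of the solution are extracted.

Our proof replaces both stages by one induction on $m$. Its only geometric input is the list of strata. Its only input about Stirling numbers is their definition. The new ingredient is the two-variable identity in Theorem 2 below, which specializes to Theorem 1 and, unlike Theorem 1, passes directly from $m$ to $m+1$.

The two recurrences we compare are individually known, and we prove both here.

* The polynomials $c(N,i)$ below are Carlitz's degenerate Stirling numbers [Ca]. At $q=0$, Step 1 is the classical recurrence for diagonals of the Stirling triangle; see [GS] and [AMN, Appendix].
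* Step 2 is the familiar insertion of a leaf into a tree. Its weighted form for the strata of $\overline M_{0,n}$ is due to Bérczi and Kiem [BK, §3]. They recover earlier formulas from it by solving a partial differential equation, which we do not need.

Section 2 contains the entire proof of Theorem 1. Section 3 deduces the two closed forms for the generating function in [AMN, Theorem 1.3]. Section 4 shows that the same identity extends Theorem 1 to the Chen–Gibney–Krashen spaces $T_{d,m}$. To my knowledge, Theorem 2 and this extension are new.

## 2. The proof

**Strata.** A *stable tree* is a tree with labelled legs in which every vertex $v$ has valence $|v|\ge3$, legs included. Let $\mathcal T_m$ be the set of stable trees with $m+1$ legs, up to isomorphism, and let $r(\tau)$ be the number of vertices of $\tau$.

The curves with dual tree $\tau$ form a locally closed stratum of $\overline M_{0,m+1}$ isomorphic to $\prod_v M_{0,|v|}$ (see [Kn], [Ma]). The space $M_{0,3}$ is a point, and $M_{0,e+1}$ is the complement of $e$ disjoint sections in $M_{0,e}\times\mathbb P^1$. So if we define polynomials in $\mathbb Z[q]$ by
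$$\mu_3=1,\qquad \mu_{e+1}=(q+1-e)\,\mu_e,\qquad p_\tau=\prod_v\mu_{|v|},$$
then
$$[\overline M_{0,m+1}]=\sum_{\tau\in\mathcal T_m}p_\tau(\mathbb L).\tag{1}$$

**Stirling sums.** Define $c(N,i)\in\mathbb Z[q]$ by
$$\langle x\rangle_N:=x(x-q)\cdots\bigl(x-(N-1)q\bigr)=\sum_{i\ge0} c(N,i)\,x^{\underline i}.\tag{2}$$
Since $\langle x\rangle_N=\sum_j s(N,N-j)\,q^jx^{N-j}$, we have
$$c(N,i)=\sum_{j\ge0} s(N,N-j)\,S(N-j,i)\,q^j.\tag{3}$$

**Theorem 2.** *For every $m\ge2$, the following identity holds in $\mathbb Z[q][[t]]$:*
$$\sum_{\tau\in\mathcal T_m}p_\tau\,\frac{(1-q)^{r(\tau)}}{(1-t)^{m+r(\tau)}}\;=\;\sum_{k\ge0}c(m+k,k+1)\,t^k.\tag{4}$$

**Theorem 1 is the case $t=q$.** Indeed, the left side becomes $(1-q)^{-m}\sum_\tau p_\tau$, and (1) and (3) give the stated formula.

*Proof of Theorem 2.* Call the left side $A_m$ and the right side $B_m$; the latter also makes sense for $m=1$. We show that both sides pass from $m$ to $m+1$ under the $\mathbb Z[q]$-linear operator
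$$D_m=\frac1{1-t}\Bigl(1-mq+(1-q)\,t\frac{d}{dt}\Bigr).$$

*Step 1: adding a factor.* Multiplying (2) by $x-Nq=(x-i)+(i-Nq)$ gives, for $i\ge1$,
$$c(N+1,i)-c(N,i-1)=(i-Nq)\,c(N,i).$$
Take $N=m+k$ and $i=k+1$, so that $i-Nq=1-mq+(1-q)k$. Multiply by $t^k$ and sum over $k\ge0$. For $m\ge1$ we have $c(m,0)=\langle0\rangle_m=0$, so the left side sums to $(1-t)B_{m+1}$. Hence
$$B_{m+1}=D_mB_m.$$

*Step 2: adding a point.* Put $w_{m,r}=(1-q)^r/(1-t)^{m+r}$. Since
$$t\frac{d}{dt}\,w_{m,r}=(m+r)\Bigl(\frac1{1-t}-1\Bigr)w_{m,r},$$
we have
$$D_mw_{m,r}=\bigl(r(q-1)-m+1\bigr)\,w_{m+1,r}+(m+r)\,w_{m+1,r+1}.\tag{5}$$

Every tree in $\mathcal T_{m+1}$ arises exactly once by attaching a last leg to some $\tau\in\mathcal T_m$ in one of the two ways below. The inverse operation deletes that leg and suppresses its vertex if the valence drops to $2$. Suppose $\tau$ has $r$ vertices. It then has $r-1$ edges and $m+1$ legs, so its valences add up to $m+2r-1$.

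* *Attach the leg to an existing vertex $v$.* There are still $r$ vertices, and $p_\tau$ is multiplied by $q+1-|v|$. The sum of these factors over $v$ is $r(q-1)-m+1$.
* *Attach it to a new vertex subdividing an edge or a leg.* There are $m+r$ choices. Each gives $r+1$ vertices and leaves $p_\tau$ unchanged, because $\mu_3=1$.

These are exactly the two terms of (5). So the trees arising from $\tau$ contribute $D_m(p_\tau w_{m,r})$ to $A_{m+1}$. Summing over $\tau$ gives
$$A_{m+1}=D_mA_m.$$

*Base case.* Since $c(N,N)=1$, we have $B_1=1/(1-t)$, and so $B_2=D_1B_1=(1-q)/(1-t)^3$. This equals $A_2$, because the only tree in $\mathcal T_2$ has a single trivalent vertex. By induction, $A_m=B_m$ for all $m\ge2$. $\qquad\blacksquare$

**Example.** The open stratum of $\overline M_{0,4}$ has $p_\tau=q-2$, and there are three boundary points. Identity (4) reads
$$(q-2)\frac{1-q}{(1-t)^4}+3\,\frac{(1-q)^2}{(1-t)^5}=(1-3q+2q^2)+(7-18q+11q^2)\,t+\cdots.$$
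At $t=q$ the left side is $(1+q)/(1-q)^3$.

In general, (4) explains why the formula holds: the partial fraction expansion of the Stirling series $B_m(t)$ records the stratification of $\overline M_{0,m+1}$ by number of components.

## 3. The generating function

In [AMN], Theorem 1 is deduced from two closed forms for
$$\widehat M=1+z+\sum_{m\ge2}P_m(q)\frac{z^m}{m!},\qquad P_m=\sum_{\tau\in\mathcal T_m}p_\tau.$$
We recover both by running that coefficient computation in the opposite direction. To compare with the notation of [AMN], note that
$$\langle \ell+1\rangle_N=(\ell+1)^N\prod_{j=0}^{N-1}\Bigl(1-\frac{jq}{\ell+1}\Bigr).$$

**Corollary 3** ([AMN, Theorem 1.3]). *In $\mathbb Q[[q,z]]$,*
$$\begin{aligned}
\widehat M&=\sum_{\ell\ge0}\frac{\langle\ell+1\rangle_\ell}{(\ell+1)!}\,\bigl((1-q)(1+(z+1)q)\bigr)^{\frac{\ell+1}{q}-\ell}\,q^\ell\\
&=\sum_{\ell\ge0}\sum_{h\ge0}\frac{\langle\ell+1\rangle_{\ell+h}}{(\ell+1)!\,h!}\,(z-q-zq)^h\,q^\ell .
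\end{aligned}$$

*Proof.* Put $u=(1-q)z-q$, so that $(1-q)(1+(z+1)q)=1+qu$. The binomial series reads
$$(1+qu)^{x/q}=\sum_{h\ge0}\langle x\rangle_h\frac{u^h}{h!}.$$
Take $x=\ell+1-\ell q$. Then $\langle\ell+1\rangle_\ell\,\langle x\rangle_h=\langle\ell+1\rangle_{\ell+h}$, so the two expressions agree. They converge formally, since every monomial of $u^hq^\ell$ has total degree at least $h+\ell$.

The coefficient of $z^m/m!$ in $u^h/h!$ is $(1-q)^m(-q)^{h-m}/(h-m)!$ if $h\ge m$, and zero otherwise. With $k=\ell+h-m$, the coefficient of $z^m/m!$ in the double sum is therefore
$$(1-q)^m\sum_{k\ge0}q^k\sum_{\ell=0}^k\frac{(-1)^{k-\ell}\,\langle\ell+1\rangle_{m+k}}{(\ell+1)!\,(k-\ell)!}.\tag{6}$$

On the other hand, taking the $i$-th forward difference of (2) at $x=0$ gives
$$c(N,i)=\sum_{a=0}^i\frac{(-1)^{i-a}\,\langle a\rangle_N}{a!\,(i-a)!}.$$
The term $a=0$ vanishes when $N\ge1$. So the inner sum in (6) is $c(m+k,k+1)$, except when $m=k=0$, where it is $1$.

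For $m=0$, expression (6) is thus $1$, because $c(k,k+1)=0$. For $m\ge1$ it is $(1-q)^mB_m(q)$. This equals $1$ for $m=1$, and equals $P_m$ for $m\ge2$ by Theorem 2. $\qquad\blacksquare$

In particular, the initial condition at $z=0$, which needs its own Lagrange inversion argument in [AMN, §2], follows from the fact that a polynomial of degree $k$ has vanishing $(k+1)$-st difference.

## 4. A by-product in higher dimension

Let $TH_{d,m}$ be the space of $m$ distinct labelled points in $\mathbb A^d$, modulo translation and homothety. Chen, Gibney and Krashen [CGK] construct a smooth projective compactification $T_{d,m}$, with $T_{1,m}\cong\overline M_{0,m+1}$.

We use one fact from their description of its points and boundary [CGK, §§1–3]. The variety $T_{d,m}$ is stratified by the trees $\tau\in\mathcal T_m$, rooted at one fixed leg, and the stratum of $\tau$ is $\prod_vTH_{d,|v|-1}$.

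**Corollary 4.** *For $d\ge1$ and $m\ge2$, with the same interpretation as in Theorem 1,*
$$[T_{d,m}]=(1-\mathbb L)^m\sum_{k\ge0}\sum_{j\ge0}s(m+k,m+k-j)\,S(m+k-j,k+1)\,\mathbb L^{k+dj}.$$

*Proof.* The direction of the line through the first two points defines a Zariski locally trivial fibration $TH_{d,e}\to\mathbb P^{d-1}$. Its fibre is the space of $e-2$ distinct labelled points in $\mathbb A^d$ minus two points. Hence
$$[TH_{d,e}]=[\mathbb P^{d-1}]\,(\mathbb L^d-2)\cdots(\mathbb L^d-e+1)=[\mathbb P^{d-1}]\,\mu_{e+1}(\mathbb L^d).$$
It follows that $[T_{d,m}]$ is the value at $t=\mathbb L$ of the polynomial
$$\sum_{\tau\in\mathcal T_m}p_\tau(t^d)\Bigl(\frac{1-t^d}{1-t}\Bigr)^{r(\tau)}.$$
This is $(1-t)^m$ times the left side of (4) at $q=t^d$. Now apply (4) and (3). $\qquad\blacksquare$
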